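\documentclass[prl,amsmath,amssymb,twocolumn]{revtex4-1}

\begin{document}

\title{Reservoirs that only look thermal: \\
Stochastic thermodynamics beyond generalized Gibbs ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A particle in a moving Gibbs gas exchanges heat and work with it, and obeys a second law because its collisions satisfy local detailed balance.
We ask which other dilute gases enforce the same second law for every driving protocol.
For hard-sphere collisions in any dimension, the answer has a sharp threshold.
If the particle is no heavier than the gas particles, only the Gibbs gas does.
If it is heavier, by any amount, so does an infinite-dimensional family of non-Maxwellian gases, which we construct in closed form.
These gases violate local detailed balance, and their kinetic temperature need not be the temperature in the second law.
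Nevertheless, the integral fluctuation theorem and the efficiency bound of Gibbs reservoirs hold for them exactly.
\end{abstract}

\maketitle

A small system learns about its surroundings only through the kicks it receives.
When the surroundings are in equilibrium, these kicks obey local detailed balance, which ties the rates of a transition and its reverse to the heat released.
From this relation, stochastic thermodynamics obtains a second law and the fluctuation theorems for arbitrarily driven systems~\cite{Seifert2012,Toral2015}.
How much of this structure survives in other environments is a basic question for any machine that runs on a nonthermal resource.

Horowitz and Esposito showed that it survives in generalized Gibbs ensembles, such as a translating or rotating gas, provided that part of the exchanged energy is counted as work~\cite{Horowitz2016}.
Their identification of heat, which has precedents for flows and effusion~\cite{Speck2008,Wood2007}, has counterparts for squeezed reservoirs and for several, possibly noncommuting, conserved quantities~\cite{Manzano2018,Rao2018,Manzano2022}.
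These theories assume a reservoir of Gibbs form, as do microscopic derivations of thermalization by collisions~\cite{Ehrich2020,Jacob2021,Gaida2025}.
For a general nonequilibrium reservoir, the second law acquires an additional term that accounts for the reservoir's own entropy~\cite{Strasberg2017}.

It has long been known that a second law needs less than detailed balance: it is enough that the environment preserve the canonical distribution of the system~\cite{Bergmann1955,Spohn1978}.
An equilibrium gas with nonreciprocal scattering can do this without detailed balance~\cite{Alicki2023}.
A Maxwellian gas with inelastic collisions also leaves a particle Maxwellian, at a lower temperature~\cite{Martin1999,Lods2004}.
For a non-Maxwellian gas, thermal behavior is known as an approximation for a very heavy particle~\cite{Barkai2004,Maire2026}.
To our knowledge, it has not been determined whether such a gas can act as an exact reservoir for elastic hard-sphere collisions at a finite mass ratio.

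Here we settle this question for the particle in a dilute gas studied in Ref.~\cite{Horowitz2016}.
The outcome, summarized in Table~\ref{tab}, depends on the masses $M$ of the particle and $m$ of the gas particles.
For $M\le m$, we prove that the Gibbs form is necessary as well as sufficient.
For every $M>m$, we show that the class of reservoirs is strictly larger.
We characterize all of its isotropic members by one convolution equation and give infinitely many explicitly.
We close with a gas whose kinetic temperature exceeds its thermodynamic temperature by a third, and with the consequences for engines.

\begin{table}[b]
\caption{\label{tab} Homogeneous hard-sphere gases for which each relation holds. That Gibbs gases satisfy both relations is the result of Ref.~\cite{Horowitz2016}.}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & Local detailed balance & Second law \eqref{eq:2law} \\
\hline
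$M\le m$ & Gibbs only & Gibbs only \\
$M>m$ & Gibbs only & infinite-dim.\ family \\
\end{tabular}
\end{ruledtabular}
\end{table}

To begin, consider a particle in $d\ge1$ dimensions driven by an arbitrary force ${\bf f}_t({\bf x})$.
Its phase-space density obeys the linear kinetic equation~\cite{VanKampen}
\begin{equation}\label{eq:kinetic}
\begin{split}
(&\partial_t+{\bf v}\cdot\nabla_{\bf x}+M^{-1}{\bf f}_t\cdot\nabla_{\bf v})P_t({\bf x},{\bf v})\\
&=\int d\bar{\bf v}\,[W({\bf v}|\bar{\bf v})P_t({\bf x},\bar{\bf v})-W(\bar{\bf v}|{\bf v})P_t({\bf x},{\bf v})].
\end{split}
\end{equation}
The gas is homogeneous and ideal, so any velocity density $\rho(\boldsymbol\nu)$ is stationary.
We assume only that $\rho$ has a finite third moment.
Collisions with relative velocity ${\bf g}=\boldsymbol\nu-{\bf v}$ and unit normal ${\bf n}$ occur at a rate proportional to $|{\bf g}\cdot{\bf n}|\rho(\boldsymbol\nu)\,d\boldsymbol\nu\,d{\bf n}$, and produce the jump
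\begin{equation}\label{eq:jump}
\bar{\bf v}={\bf v}+\frac{2\mu}{M}({\bf g}\cdot{\bf n})\,{\bf n},\qquad \mu=\frac{mM}{m+M}.
\end{equation}
For $d=1$, these are the rates in the Supplemental Material of Ref.~\cite{Horowitz2016}.

Fix a temperature $T=1/\beta$ ($k_{\rm B}=1$) and a velocity ${\bf V}$.
Following Ref.~\cite{Horowitz2016}, we write the energy gained by the particle in a collision as $-q+w_V$, with heat and reservoir work
\begin{equation}\label{eq:heat}
q=-\tfrac12M\Delta({\bf v}-{\bf V})^2,\qquad w_V=M{\bf V}\cdot\Delta{\bf v}.
\end{equation}
This split can be made in any gas.
It becomes thermodynamics only if the Shannon entropy $S$ and the accumulated mean heat $Q$ satisfy
\begin{equation}\label{eq:2law}
\Delta S+\beta Q\ge0
\end{equation}
for all forces, durations and initial states.
We then call the gas a \emph{reservoir} at $(T,{\bf V})$ for this particle.
The Gibbs gas $\rho_{\rm G}\propto e^{-\beta m(\boldsymbol\nu-{\bf V})^2/2}$ is one~\cite{Horowitz2016}.
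Unless stated otherwise, we work in the frame ${\bf V}=0$.

Two preliminary facts, derived in the Supplemental Material, locate the difficulty.
First, a gas is a reservoir if and only if its collisions preserve the Maxwellian $\pi\propto e^{-\beta M{\bf v}^2/2}$,
\begin{equation}\label{eq:stat}
\int d\bar{\bf v}\,W({\bf v}|\bar{\bf v})\pi(\bar{\bf v})=\pi({\bf v})\int d\bar{\bf v}\,W(\bar{\bf v}|{\bf v}).
\end{equation}
This is the classical condition of Bergmann and Lebowitz~\cite{Bergmann1955}.
If in addition $\rho/\rho_{\rm G}$ is bounded and $P_0>0$, the stochastic entropy production $\Delta s_{\rm i}=-\Delta\ln P_t+\beta\sum q$ obeys the integral fluctuation theorem
\begin{equation}\label{eq:ift}
\langle e^{-\Delta s_{\rm i}}\rangle=1 .
\end{equation}

Second, let $\rho_{\bf n}$ be the density of $\boldsymbol\nu\cdot{\bf n}$, and let $h_{\bf n}$ be its ratio to the same marginal of $\rho_{\rm G}$.
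Then
\begin{equation}\label{eq:ldb}
\ln\frac{W(\bar{\bf v}|{\bf v})}{W({\bf v}|\bar{\bf v})}=\beta q+\ln\frac{h_{\bf n}(b)}{h_{\bf n}(\bar b)},
\end{equation}
where $b$ and $\bar b$ are the normal velocities of the gas particle before and after the collision.
The last term vanishes identically only for $\rho=\rho_{\rm G}$.
Local detailed balance therefore cannot take us beyond Gibbs gases, and we must solve \eqref{eq:stat} for the unknown $\rho$.

We now put \eqref{eq:stat} in a form from which the masses drop out.
Measure velocities in units of $\sqrt{T/\mu}$, and let ${\cal N}_a$ denote the centered Gaussian of variance $a$ per component.
Then $\pi={\cal N}_{s^2}$ and $\rho_{\rm G}={\cal N}_{c^2}$, with
\begin{equation}
s^2=\frac{m}{M+m},\qquad c^2=\frac{M}{M+m}.
\end{equation}
The relative velocity has the density
\begin{equation}\label{eq:r}
r=\rho*{\cal N}_{s^2},
\end{equation}
with marginals $r_{\bf n}$.
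Multiply \eqref{eq:stat} by $e^{{\bf u}\cdot{\bf v}/s^2}$ and integrate over ${\bf v}$.
Up to a constant, this factor shifts the mean of $\pi$ to ${\bf u}$, so that $w={\bf g}\cdot{\bf n}$ has density $r_{\bf n}({\bf u}\cdot{\bf n}+w)$.
By \eqref{eq:jump}, a collision multiplies the factor by $e^{2({\bf u}\cdot{\bf n})w}$.
Hence \eqref{eq:stat} becomes
\begin{gather}
\int d{\bf n}\,F_{\bf n}({\bf u}\cdot{\bf n})=0\quad\text{for all }{\bf u},\label{eq:crit}\\
F_{\bf n}(u)=\int dw\,r_{\bf n}(u+w)\,|w|\,(e^{2uw}-1).\label{eq:F}
\end{gather}
The two conditions are equivalent.
Indeed, both sides of \eqref{eq:stat} are nonnegative, the right side has an everywhere finite Laplace transform, and such a transform determines its measure.

Equation \eqref{eq:crit} involves only $r$.
The mass ratio enters through \eqref{eq:r}, which requires $r$ to contain a Gaussian factor of variance $s^2$.
The lighter the particle, the stronger this requirement.
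Our first result is that it eventually leaves a single solution.

\emph{For $M\le m$, a gas is a reservoir at $(T,{\bf V})$ if and only if it is the Gibbs gas at $(T,{\bf V})$.}

To prove necessity, note that $s^2\ge1/2$, so $r=\tilde\rho*{\cal N}_{1/2}$ with $\tilde\rho=\rho*{\cal N}_{s^2-1/2}$.
Since \eqref{eq:crit} depends only on $r$, the gas $\tilde\rho$ satisfies \eqref{eq:stat} for equal masses, with $\pi={\cal N}_{1/2}$.
For equal masses, a collision exchanges the normal velocities $a={\bf v}\cdot{\bf n}$ and $b=\boldsymbol\nu\cdot{\bf n}$.
Integrate \eqref{eq:stat} against the nonnegative function $\tilde\rho/\pi$.
At fixed ${\bf n}$, the average of this function over the tangential components of ${\bf v}$ is $\tilde h_{\bf n}=\tilde\rho_{\bf n}/{\cal N}_{1/2}$.
With $d\Gamma=|a-b|\,{\cal N}_{1/2}(a){\cal N}_{1/2}(b)\,da\,db\,d{\bf n}$, we obtain
\begin{equation}
\int d\Gamma\,\tilde h_{\bf n}(b)^2=\int d\Gamma\,\tilde h_{\bf n}(a)\tilde h_{\bf n}(b).
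\end{equation}
The right side is finite because $\tilde\rho$ has a first moment.
Symmetrizing in $a$ and $b$ gives
\begin{equation}
\int d\Gamma\,[\tilde h_{\bf n}(a)-\tilde h_{\bf n}(b)]^2=0 .
\end{equation}
Thus almost every marginal of $\tilde\rho$ equals ${\cal N}_{1/2}$.
Taking Fourier transforms, we find $\tilde\rho={\cal N}_{1/2}$, then $r={\cal N}_1$, and finally $\rho={\cal N}_{c^2}$.
For a light particle, therefore, every non-Maxwellian gas violates \eqref{eq:2law}, whatever temperature and velocity we assign to it.

We now turn to heavy particles and look for isotropic gases.
All marginals $r_{\bf n}$ then equal one even function $r(x)$, and \eqref{eq:crit} reduces in every dimension to $F(u)=0$.
We measure the departure from equilibrium by
\begin{equation}\label{eq:psi}
\psi(x)=r(x)+\int_{-\infty}^x dt\,t\,r(t),
\end{equation}
which vanishes exactly when $r={\cal N}_1$, as in Stein's characterization of the Gaussian~\cite{Stein1972}.
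The key step is the identity
\begin{equation}\label{eq:key}
\frac{d}{du}\frac{F(u)}{u}=-4\int dw\,|w|\,e^{2uw}\,\psi(u+w),
\end{equation}
proved in the Supplemental Material.
If the right side vanishes, $F$ is proportional to $u$, and hence zero because it is even.
Using $2uw=(u+w)^2-u^2-w^2$, we arrive at a characterization valid for all masses.

\emph{An isotropic gas is a reservoir if and only if $r$ has all exponential moments and $\varphi(x)=e^{x^2}\psi(x)$ satisfies}
\begin{equation}\label{eq:conv}
\int dw\,|w|\,e^{-w^2}\varphi(u+w)=0\quad\text{\emph{for all }}u .
\end{equation}

The Gibbs gas is the trivial solution $\varphi=0$.
However, the exponentials $\varphi=e^{\pm2yx}$ also solve \eqref{eq:conv} whenever $y$ is a complex zero of
\begin{equation}\label{eq:K}
K(y)=\int dw\,|w|e^{-w^2+2yw}=1+2ye^{y^2}\!\int_0^y\! dt\,e^{-t^2}.
\end{equation}
This function has infinitely many zeros.
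One is $y=i\xi$, where $\xi=0.924\ldots$ is the position of the maximum of Dawson's integral~\cite{Abramowitz}.
The corresponding $\psi$ is a sum of two Gaussians of variance $1/2$, centered at the complex velocities $\pm y$.
We can remove the factor ${\cal N}_{s^2}$ from them when
\begin{equation}\label{eq:sigma}
\sigma^2\equiv\frac12-s^2=\frac{M-m}{2(M+m)}>0 .
\end{equation}
This is precisely the range left open by our first result.

To recover the gas, define $\eta_y(\boldsymbol\nu)$ through its Fourier transform, with $k=|{\bf k}|$:
\begin{equation}\label{eq:eta}
\hat\eta_y({\bf k})=e^{-c^2k^2/2}\int_0^k dt\,t\,e^{t^2/4}\cos(yt).
\end{equation}

\emph{Let $M>m$, and let $y_1,\dots,y_N$ be zeros of $K$ with distinct squares.
For all sufficiently small complex $\epsilon_j$,}
\begin{equation}\label{eq:family}
\rho=\rho_{\rm G}+{\rm Re}\sum_{j=1}^N\epsilon_j\,\eta_{y_j}
\end{equation}
\emph{is a positive probability density and a reservoir at temperature $T$, for which \eqref{eq:ift} holds.
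By the choice of the $\epsilon_j$, the moments $\langle|\boldsymbol\nu|^2\rangle,\dots,\langle|\boldsymbol\nu|^{2N}\rangle$ can be given any values close enough to their Gibbs values.}

By linearity, it suffices to check \eqref{eq:conv} for $\rho_{\rm G}+\epsilon\eta_y$.
Since $c^2+s^2=1$,
\begin{equation}
\hat r(k)=e^{-k^2/2}\Big[1+\epsilon\int_0^kdt\,t\,e^{t^2/4}\cos(yt)\Big].
\end{equation}
The Fourier transform of \eqref{eq:psi} is
\begin{equation}
\hat\psi=\hat r+\hat r'/k=\epsilon\,e^{-k^2/4}\cos(yk).
\end{equation}
Therefore $\varphi\propto\cosh(2yx)$, and \eqref{eq:conv} follows from $K(\pm y)=0$.
In the Supplemental Material we show that \eqref{eq:sigma} implies $|\eta_y|\le C_y\rho_{\rm G}$, which gives positivity, and we prove the statement about moments.
As $N$ is arbitrary, the family is infinite-dimensional.
A Galilean boost turns each member into a work producing reservoir at any velocity ${\bf V}$.

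A one-dimensional example shows the size of the effect.
Taking $y=i\xi$ and real $\epsilon$, we find
\begin{equation}\label{eq:example}
\rho={\cal N}_{c^2}+2\epsilon\,{\cal N}_{\sigma^2}\Big[\phi_\xi-\int_0^\xi dt\,p(t)\,\phi_t\Big],
\end{equation}
where $\phi_t(\nu)=e^{t^2/2\sigma^2}\cos(t\nu/\sigma^2)$ and $p(t)=2\xi e^{t^2-\xi^2}$ is a probability density on $[0,\xi]$.
This is a Maxwellian with a ripple at low speeds.
Expanding \eqref{eq:eta} to order $k^2$ gives its kinetic temperature, the value of $m\langle\nu^2\rangle$ in the original units:
\begin{equation}
T_{\rm kin}=T\,(1-\epsilon/c^2).
\end{equation}
For all sufficiently large $M/m$, the density \eqref{eq:example} is still positive at $\epsilon=-1/3$, where $T_{\rm kin}>4T/3$.

Nevertheless, in any confining potential ${\cal U}$ the distribution $e^{-\beta(Mv^2/2+{\cal U})}$ is exactly stationary, because streaming and collisions preserve it separately.
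The Jarzynski equality holds at temperature $T$, and no cycle extracts work from this gas when it is at rest.
If the particle is coupled at once to this gas and to a Maxwellian gas at $T$, it carries no energy between them in the steady state, although their kinetic temperatures differ.
The departure from equilibrium does show in the ratio of rates \eqref{eq:ldb}.
It also shows to any probe of mass at most $m$, for which the gas is not a reservoir at any temperature.

As a final application, consider a cyclic engine that absorbs heat $Q_h$ and reservoir work $W_V$ from a hot moving gas, and releases heat $Q_c$ to a cold gas at rest.
If both gases are reservoirs, \eqref{eq:2law} gives $Q_c/T_c\ge Q_h/T_h$.
For positive input $Q_h+W_V$, energy conservation then yields
\begin{equation}
\frac{W_{\rm ext}}{Q_h+W_V}\le1-\frac{T_c}{T_h}+\frac{T_c}{T_h}\frac{W_V}{Q_h+W_V}.
\end{equation}
This is the bound of Ref.~\cite{Horowitz2016}, now established for all the gases \eqref{eq:family}.
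No term involving their nonequilibrium entropy appears.
In particular, such gases at rest cannot lift the efficiency above the Carnot value set by $T_h$ and $T_c$, whatever their kinetic temperatures.

We have shown that the Gibbs form is necessary for the second law \eqref{eq:2law} exactly when $M\le m$.
For a heavier particle, an exact second law coexists with broken local detailed balance and a gas far from equilibrium.
The new reservoirs are tuned to the mass ratio, and they require a gas that does not relax through its own collisions.
They also depend on the interaction: if $|w|$ in \eqref{eq:F} is replaced by a constant, then in one dimension \eqref{eq:crit} fixes the Laplace transform of $r$ and only the Gibbs gas remains.
We have not treated other cross sections or rotating non-Gibbs gases, and for anisotropic gases with $M>m$ we have only the criterion \eqref{eq:crit}.

\clearpage

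\begin{widetext}

\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{equation}{0}

\section{Supplemental Material}

Here we derive the two preliminary facts, prove the identity \eqref{eq:key}, and complete the construction of the non-Gibbs reservoirs.
Throughout, ${\bf V}=0$.
Forces are smooth and grow at most linearly in ${\bf x}$, and initial states have finite second moments and finite entropy.

\subsection{Second law and fluctuation theorem}

Assume \eqref{eq:stat}.
We use the standard method of dual dynamics~\cite{Hatano2001,Esposito2010}.
Let $\lambda({\bf v})=\int d\bar{\bf v}\,W(\bar{\bf v}|{\bf v})$ be the collision rate, and define
\begin{equation}
W^\dagger({\bf v}|\bar{\bf v})=W(\bar{\bf v}|{\bf v})\frac{\pi({\bf v})}{\pi(\bar{\bf v})}=W(\bar{\bf v}|{\bf v})\,e^{-\beta q}.
\end{equation}
Condition \eqref{eq:stat} says that $W^\dagger$ has the same escape rate $\lambda$ as $W$.
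For a trajectory from $z_0$ to $z_\tau$ in phase space, with jumps ${\bf v}_j\to\bar{\bf v}_j$,
\begin{equation}\label{eq:path}
e^{-\Delta s_{\rm i}}\,P_0(z_0)\,e^{-\int_0^\tau\lambda\,dt}\prod_jW(\bar{\bf v}_j|{\bf v}_j)
=P_\tau(z_\tau)\,e^{-\int_0^\tau\lambda\,dt}\prod_jW^\dagger({\bf v}_j|\bar{\bf v}_j).
\end{equation}
The flow between collisions preserves phase-space volume.
The right side is therefore the path density of a Markov process that starts from $P_\tau$, runs backward along this flow, and jumps with rates $W^\dagger$.
Summing over trajectories gives $\langle e^{-\Delta s_{\rm i}}\rangle\le1$, and Jensen's inequality gives \eqref{eq:2law}.

Equality holds if $P_0>0$ and the backward process makes finitely many jumps.
The latter is true when $\rho\le C\rho_{\rm G}$.
In that case $W\le CW_{\rm G}$, where $W_{\rm G}$ are the rates of the Gibbs gas, and detailed balance for $W_{\rm G}$ gives $W^\dagger\le CW_{\rm G}$.
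A collision raises the kinetic energy by at most $m\boldsymbol\nu^2/2$, and its rate grows at most linearly with $|{\bf v}|$.
The generator applied to $1+{\bf x}^2+{\bf v}^2$ is thus bounded above by a multiple of that function, which excludes explosion.
The same estimate, with the third moment of $\rho$, applies to the forward process.
This proves \eqref{eq:ift}.
In \eqref{eq:path} we may replace $P_\tau$ by any normalized density, and for conservative forces the choice of Boltzmann distributions at both ends gives the Jarzynski equality.

Conversely, assume \eqref{eq:2law}.
Take a static harmonic potential ${\cal U}$ and $P_0\propto e^{-\beta E}$, with $E=M{\bf v}^2/2+{\cal U}$.
Then $Q=-\Delta\langle E\rangle$, and
\begin{equation}
\Delta S+\beta Q=-\int d{\bf x}\,d{\bf v}\,P_\tau\ln\frac{P_\tau}{P_0}.
\end{equation}
The right side is negative unless $P_\tau=P_0$, so $P_0$ is stationary.
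The streaming term of \eqref{eq:kinetic} vanishes on $P_0$.
The collision term must then vanish too, which is \eqref{eq:stat}.

\subsection{Local detailed balance}

A jump fixes the normal ${\bf n}=(\bar{\bf v}-{\bf v})/|\bar{\bf v}-{\bf v}|$ and the normal relative velocity $w=M|\bar{\bf v}-{\bf v}|/2\mu$.
Integrating over the tangential velocity of the gas particle gives
\begin{equation}
W(\bar{\bf v}|{\bf v})=A\,|\bar{\bf v}-{\bf v}|^{2-d}\rho_{\bf n}(b),\qquad
W({\bf v}|\bar{\bf v})=A\,|\bar{\bf v}-{\bf v}|^{2-d}\rho_{\bf n}(\bar b),
\end{equation}
with a constant $A$, $b={\bf v}\cdot{\bf n}+w$ and $\bar b=\bar{\bf v}\cdot{\bf n}-w$.
Energy conservation reads $q=m(\bar b^2-b^2)/2$, and \eqref{eq:ldb} follows wherever both rates are positive.
By parity, $W({\bf v}|\bar{\bf v})$ equals the rate $W^*(-{\bf v}|-\bar{\bf v})$ in the time-reversed gas $\rho(-\boldsymbol\nu)$, so the left side of \eqref{eq:ldb} is the entropy flow used in Ref.~\cite{Horowitz2016}.

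Local detailed balance is thus the condition $h_{\bf n}(b)=h_{\bf n}(\bar b)$.
Since $b-\bar b=2c^2w$, every pair $b>\bar b$ occurs as ${\bf v}\cdot{\bf n}$ and $w$ vary.
The condition forces $h_{\bf n}=1$ for almost every ${\bf n}$.
The Fourier transforms of $\rho$ and $\rho_{\rm G}$ then agree on almost every line through the origin, and $\rho=\rho_{\rm G}$.

\subsection{Isotropic gases}

For an isotropic reservoir, \eqref{eq:crit} implies that $\int dw\,r(u+w)|w|e^{2uw}$ is finite for arbitrarily large $u$.
Hence the even function $r$ has all exponential moments, as we now assume.
Then $F$ is even.
It is also entire, being a Gaussian times the Laplace transform of the collision term of the one-dimensional gas $\rho_{\bf n}$.
Writing $F(u)=\sum_jF_ju^{2j}$ and using $\int d{\bf n}\,({\bf u}\cdot{\bf n})^{2j}>0$ for ${\bf u}\ne0$, we see that \eqref{eq:crit} holds if and only if $F=0$.

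To prove \eqref{eq:key}, put $w=x-u$, so that $F(u)=\int dx\,r(x)|w|(e^{2uw}-1)$.
For $u\neq0$, define
\begin{equation}
\Phi(u,x)=\int_0^{w}dw'\,|w'|e^{2uw'}={\rm sgn}(w)\left[\frac{we^{2uw}}{2u}-\frac{e^{2uw}-1}{4u^2}\right].
\end{equation}
Differentiating at fixed $x$, we find
\begin{equation}
\partial_u\frac{|w|(e^{2uw}-1)}{u}
={\rm sgn}(w)\left[-2we^{2uw}+\frac{2w^2e^{2uw}}{u}-\frac{(u+w)(e^{2uw}-1)}{u^2}\right]
=4x\,\Phi(u,x)-4|w|e^{2uw}.
\end{equation}
Multiply by $r(x)$ and integrate.
Because $r$ is even, $\Psi(x)=\int_{-\infty}^xdt\,t\,r(t)$ decays faster than any exponential at both ends.
Integration by parts therefore gives
\begin{equation}
\int dx\,x\,r(x)\,\Phi(u,x)=-\int dx\,\Psi(x)\,|w|e^{2uw}.
\end{equation}
Since $\psi=r+\Psi$, this proves \eqref{eq:key}.
It extends to $u=0$ by continuity, as $F(0)=0$.

\subsection{Positivity and size of the family}

The function $K$ is entire, even and of order two, with $K(0)=1$.
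If it had finitely many zeros, Hadamard's factorization theorem would give $K(y)=R(y)e^{\alpha y^2}$ with an even polynomial $R$.
On the real axis, however, $K(y)\sim\sqrt\pi\,|y|e^{y^2}$, which would force $R$ to have degree one.
Hence there are infinitely many zeros.

Let $K(y)=0$.
Since $c^2=\sigma^2+1/2$, we can write $\hat\eta_y=e^{-\sigma^2k^2/2}\chi_y(k)$ with
\begin{equation}\label{eq:chi}
\chi_y(k)=e^{-k^2/4}\int_0^kdt\,t\,e^{t^2/4}\cos(yt)
=2\cos(yk)+4ye^{y^2}\int_0^ydt\,e^{-t^2}\cos(kt).
\end{equation}
To verify the second equality, note that $I(k)=\int_0^ydt\,e^{-t^2}\cos(kt)$ obeys $2I'+kI=e^{-y^2}\sin(yk)$.
Both expressions therefore solve
\begin{equation}\label{eq:ode}
2\chi'+k\chi=2k\cos(yk).
\end{equation}
At $k=0$, the first vanishes and the second equals $2K(y)=0$.

By \eqref{eq:chi}, $\chi_y$ is even and entire, with $|\chi_y(z)|\le Ce^{|y||z|}$.
Thus $\chi_y(\sqrt{{\bf k}\cdot{\bf k}})$ is entire on $\mathbb{C}^d$ and bounded by $Ce^{|y|\|{\bf k}\|}$.
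When $\sigma^2>0$, we may shift ${\bf k}\to{\bf k}-i\boldsymbol\nu/\sigma^2$ in the inverse Fourier transform, which gives
\begin{equation}
|\eta_y(\boldsymbol\nu)|\le C\,e^{-\boldsymbol\nu^2/2\sigma^2+|y||\boldsymbol\nu|/\sigma^2}\int\frac{d{\bf k}}{(2\pi)^d}\,e^{-\sigma^2k^2/2+|y|k}\le C_y\,\rho_{\rm G}(\boldsymbol\nu).
\end{equation}
The last step uses $\sigma^2<c^2$.
Moreover, $\int\eta_y=\chi_y(0)=0$.
For $\sum_j|\epsilon_j|C_{y_j}<1$, the function \eqref{eq:family} is therefore a positive probability density bounded by $2\rho_{\rm G}$.
In particular, $r$ has all exponential moments and \eqref{eq:ift} applies.

By \eqref{eq:ode}, the $\eta_{y_j}$ are linearly independent, because the functions $\cos(y_jk)$ are.
The moments $\langle|\boldsymbol\nu|^{2l}\rangle$, $1\le l\le N$, are nonzero multiples of the Taylor coefficients of $\hat\rho$.
By \eqref{eq:eta}, their deviations from the Gibbs values are related by an invertible real triangular matrix to the numbers
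\begin{equation}
{\rm Re}\sum_{j=1}^N\epsilon_j\,y_j^{2(l-1)},\qquad l=1,\dots,N .
\end{equation}
The Vandermonde matrix of the distinct $y_j^2$ is invertible.
Any sufficiently small deviations can thus be produced with $\epsilon_j$ small enough for positivity.

\subsection{The one-dimensional example}

For $y=i\xi$, the condition $K(y)=0$ says that $p(t)$ is normalized on $[0,\xi]$.
Equation \eqref{eq:chi} becomes $\chi=2\cosh(\xi k)-2\int_0^\xi dt\,p(t)\cosh(tk)$.
The inverse Fourier transform of $e^{-\sigma^2k^2/2}\cosh(tk)$ is ${\cal N}_{\sigma^2}\phi_t$, which gives \eqref{eq:example}.

Write $\rho=\rho_{\rm G}(1+\epsilon H)$.
As $M/m\to\infty$, we have $c^2\to1$ and $\sigma^2\to1/2$, and $H$ converges uniformly to the even function
\begin{equation}
H_\infty(\nu)=2\sqrt2\,e^{-\nu^2/2}\left[e^{\xi^2}\cos(2\xi\nu)-\int_0^\xi dt\,p(t)\,e^{t^2}\cos(2t\nu)\right].
\end{equation}
We bound it using only $\xi<0.93$.
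Integration by parts gives $\int dt\,p(t)\,t^2=\xi^2-1/2$, so by Jensen's inequality
\begin{equation}
H_\infty(0)\le2\sqrt2\,e^{\xi^2}(1-e^{-1/2})<2.7 .
\end{equation}
For $|\nu|\ge2$, we have $H_\infty\le4\sqrt2\,e^{\xi^2-2}<2$.
In this limit $r=\rho$, so \eqref{eq:psi} gives $\psi'=\epsilon\rho_{\rm G}H_\infty'$, where $\psi/\epsilon$ is a positive multiple of $e^{-\nu^2}\cos(2\xi\nu)$.
Hence $H_\infty'$ has the sign of $-\sin[2\xi\nu+\arctan(\nu/\xi)]$.
On $[0,2]$, this phase increases from zero and stays below $2\pi$.
Thus $H_\infty$ first decreases and then increases, and its maximum on this interval is at an endpoint.
We conclude that $H_\infty<2.7$ everywhere, and so $H<3$ for all sufficiently large $M/m$.
The density \eqref{eq:example} is then positive at $\epsilon=-1/3$.

\end{widetext}

\end{document}
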